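\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{q}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\high}{high}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}

\title[Genus doubling and volume]{Genus doubling and the volume problem for knot group epimorphisms}
\author{Claude}
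\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be an epimorphism from the group of a knot $K$ onto the group of a knot $J$. We prove that if $\pi$ kills the longitude, then $g(K)\geq 2g(J)$. This sharp bound was known for even symmetric unions. We also prove that the difference between twice the genus and the degree of the Alexander polynomial never increases under an epimorphism. Both results strengthen the inequality $g(K)\geq g(J)$ of S\'anchez-Peralta, and both rest on his theorem that the Linnell division ring of a locally indicable $3$-manifold group is universal.

We apply them to the problem of whether an epimorphism can increase simplicial volume. We do not solve that problem in general. We show that the volume does not increase if the Alexander polynomial of $K$ is square-free of degree $2g(K)$, if $g(K)=g(J)$, or if $J$ is hyperbolic and $g(K)<2g(J)$.
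\end{abstract}

\maketitle

\section{Introduction}

For a knot $K$ in $S^3$ we write $X_K$ for the exterior, $G_K$ for its fundamental group, $g(K)$ for the genus, $\Delta_K$ for the Alexander polynomial and $\|K\|$ for the simplicial volume of $X_K$. The degree of a Laurent polynomial is the difference between its largest and smallest exponents. Suppose that $\pi\colon G_K\to G_J$ is an epimorphism. It is classical that $\Delta_J$ divides $\Delta_K$. Agol and Liu \cite{AL} proved that $G_K$ has only finitely many knot groups among its quotients. Recently S\'anchez-Peralta \cite[Corollary 1.3]{SP} proved that $g(K)\geq g(J)$, which answered a question of Simon \cite[Problem 1.12(B)]{Kirby}.

More is known when $\pi$ is induced by a map of pairs $(X_K,\partial X_K)\to(X_J,\partial X_J)$ of degree $d\neq0$ and $J$ is non-trivial. Then $2g(K)-1\geq|d|(2g(J)-1)$ by Gabai \cite{Gabai}, and $\|K\|\geq|d|\,\|J\|$ by Gromov \cite{Gromov}. Many epimorphisms are not of this kind. The simplest is the map $G_{J\#(-J)}\to G_J$ that folds the two summands together, where $-J$ is the reversed mirror image of $J$. It kills the longitude. This leads to the following problem.

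\begin{prob}\label{prob:main}
Let $\pi\colon G_K\to G_J$ be an epimorphism of knot groups.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item If $\pi$ kills the longitude of $K$, must $g(K)\geq 2g(J)$?
\item Must $\|K\|\geq\|J\|$?
\end{enumerate}
\end{prob}

Part (A) is suggested by the work of Boileau, Kitano and Nozaki \cite{BKN}, who proved the inequality when $K$ is an even symmetric union with partial knot $J$. Their proof uses an identity of twisted Alexander polynomials that comes from the symmetric diagram. Part (B) is the counterpart of Simon's question for volume; see \cite{SW,BBRW} for background on such comparisons. In this direction, \cite{AL} bounds $\|J\|$ in terms of the presentation length of $G_K$. For the related order given by ribbon concordance, see the work of Agol and Ren \cite{AR} on fibered knots.

Our first theorem answers part (A). It also sharpens the inequality $g(K)\geq g(J)$ for arbitrary epimorphisms.

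\begin{thm}\label{thm:genus}
Let $\pi\colon G_K\to G_J$ be an epimorphism of knot groups.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $2g(K)-\deg\Delta_K\geq 2g(J)-\deg\Delta_J$.
\item If $\pi$ kills the longitude of $K$, then $g(K)\geq2g(J)$.
\end{enumerate}
\end{thm}

No assumption is made on the image of the meridian. The folding map shows that (ii) is sharp for every $J$. Recall that $\deg\Delta_K=2g(K)$ for all homogeneous knots, and in particular for alternating and positive knots \cite{Cromwell}. Part (i) has the following immediate consequence.

\begin{cor}\label{cor:full}
If $\deg\Delta_K=2g(K)$ and $G_K$ maps onto $G_J$, then $\deg\Delta_J=2g(J)$. In particular, the group of an alternating knot never maps onto the group of a non-trivial knot with trivial Alexander polynomial.
\end{cor}

We do not settle part (B) for all knots. We settle it in the three cases below. The first puts a condition on the source alone and allows any target. We call $\Delta_K$ \emph{square-free} if it has no repeated irreducible factor in $\Q[t^{\pm1}]$.

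\begin{thm}\label{thm:volume}
Suppose that $G_K$ maps onto $G_J$. Then $\|K\|\geq\|J\|$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Delta_K$ is square-free and has degree $2g(K)$;
\item $g(K)=g(J)$;
\item $J$ is hyperbolic and $g(K)<2g(J)$.
\end{enumerate}
\end{thm}

Case (ii) answers part (B) for every source of genus one. Cases (ii) and (iii) reflect the fact that an epimorphism which loses little genus is close to being geometric.

\begin{cor}\label{cor:rigid}
Let $\pi\colon G_K\to G_J$ be an epimorphism, with $J$ non-trivial.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $J$ is hyperbolic and $g(K)<2g(J)$, then $\pi$ is induced by a map $(X_K,\partial X_K)\to(X_J,\partial X_J)$ of degree $\pm1$.
\item If $g(K)=g(J)$, then $\Delta_K=\Delta_J$, and $\pi$ is injective on the fundamental group of each minimal genus Seifert surface of $K$. If moreover $J$ is not a torus, cable or composite knot, then the conclusion of \textup{(i)} holds.
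\end{enumerate}
\end{cor}

There is a version for closed manifolds. As in \cite{FL,SP}, a $3$-manifold is \emph{admissible} if it is compact, connected, orientable and irreducible, has infinite fundamental group, and has only tori as boundary components. We write $x_M$ for the Thurston norm of $M$. The inequality of \cite[Theorem 1.2]{SP} assumes a rational homology equivalence, so it does not apply to maps of degree zero between closed manifolds.

\begin{thm}\label{thm:closed}
Let $f\colon M\to N$ be a $\pi_1$-surjective map between closed oriented admissible $3$-manifolds, and let $\phi\in H^1(N;\Z)$ be primitive. Assume that the infinite cyclic cover of $M$ given by $f^*\phi$ has finite first Betti number, as is the case when $b_1(M)=1$. If $\deg f\neq\pm1$, then
\[
x_M(f^*\phi)\geq 2x_N(\phi).
\]
\end{thm}

Let us describe the proofs. Friedl and L\"uck \cite{FL} expressed $2g(J)-1$ as the dimension of the first homology of the infinite cyclic cover of $X_J$, with coefficients in the Linnell division ring $\D$ of $[G_J,G_J]$. The key idea of \cite{SP} is that this division ring is universal, so that rational homology controls homology over $\D$. We use this to see that a Seifert surface of $K$ carries all the first $\D$-homology of the cyclic cover of $X_J$. Over any part of $X_J$ where the map has degree zero, the corresponding classes pull back to an isotropic subspace in the cohomology of the surface. Poincar\'e duality then counts these classes twice. This last step is the familiar argument behind the Fox--Milnor condition (compare \cite{Milnor}), carried out over $\D$.

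\subsection{Degrees of determinants}

For Theorem~\ref{thm:genus}(i) we need a quantitative form of universality. Let $G$ be a locally indicable $3$-manifold group, $\phi\colon G\to\Z$ an epimorphism and $\D$ the Linnell division ring of $\ker\phi$. Then $\Q[G]$ maps to $\Lambda_\Q=\Q[t^{\pm1}]$ and to a skew Laurent polynomial ring $\Lambda_\D$ over $\D$. For an $n\times n$ matrix $P$ over $\Q[G]$ and $E\in\{\Q,\D\}$, put
\[
\deg_EP:=\dim_E\big(\Lambda_E^n/\Lambda_E^nP\big).
\]

\begin{thm}\label{thm:degree}
If $\deg_\Q P$ is finite, then $\deg_\Q P\leq\deg_\D P<\infty$.
\end{thm}

For solvable coefficient groups, monotonicity statements of this type are due to Cochran \cite{Cochran}, Harvey \cite{Harvey} and Friedl \cite{Friedl}. We apply Theorem~\ref{thm:degree} to a matrix presenting the abelianized kernel of $\pi$.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:defect} we prove Theorem~\ref{thm:degree} and deduce Theorem~\ref{thm:genus}(i). Section~\ref{sec:double} contains the duality argument, which gives Theorem~\ref{thm:genus}(ii) and Theorem~\ref{thm:closed}. In Section~\ref{sec:volume} we prove Theorem~\ref{thm:volume} and Corollary~\ref{cor:rigid}.

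\section{Preliminaries}\label{sec:prelim}

Modules are left modules, and matrices act on row vectors from the right.

\subsection{Linnell division rings}

A group is \emph{locally indicable} if each non-trivial finitely generated subgroup maps onto $\Z$. The fundamental group of an admissible $3$-manifold with positive first Betti number is locally indicable \cite[Theorem 3.1]{BRW}.

For a countable locally indicable group $G$, let $\D_G$ be the division closure of $\Q[G]$ in the algebra of operators affiliated to $G$. By \cite{JL} it is a Hughes-free division ring. It has an involution $x\mapsto x^*$ with $g^*=g^{-1}$ for $g\in G$, it contains $\D_H$ for every subgroup $H$, and
\[
\dim_{\D_G}H_1(H;\D_G)=b_1^{(2)}(H).
\]
Our main input is the following universality theorem.

\begin{thm}[{\cite[Theorem 1.5]{SP}}]\label{thm:SP}
Let $G$ be a locally indicable $3$-manifold group, not necessarily finitely generated. For every homomorphism from $\Q[G]$ to a division ring $E$ and every matrix $B$ over $\Q[G]$, we have $\rk_{\D_G}B\geq\rk_EB$.
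\end{thm}

Let $\phi\colon G\to\Z$ be an epimorphism. Put $U=\ker\phi$ and $\D=\D_U$, and choose $t\in G$ with $\phi(t)=1$. Conjugation by $t$ is an automorphism of $\D$. By Hughes-freeness, the subring $\Lambda_\D$ of $\D_G$ generated by $\D$ and $t^{\pm1}$ is a skew Laurent polynomial ring. It is a principal ideal domain on each side, and $\D_G$ is its Ore localization. We regard $\Q$ as a $\Q[U]$-ring through the augmentation. For $E\in\{\Q,\D\}$ we then have $\Lambda_E\cong E\otimes_{\Q[U]}\Q[G]$.

\subsection{Homology of infinite cyclic covers}\label{sec:homology}

Let $N$ be an admissible $3$-manifold, so that $N$ is aspherical. Let $G=\pi_1(N)$, and let $\phi$, $U$ and $\D$ be as above. For a space $Y$ with a map to $N$, we write $Y_\infty$ for the infinite cyclic cover pulled back by $\phi$. For $E\in\{\Q,\D\}$ we have $H_*(Y_\infty;E)=H_*(Y;\Lambda_E)$.

\begin{thm}[{\cite[Theorem 0.2]{FL}; see also \cite[Section 4]{SP}}]\label{thm:FL}
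We have $\dim_\D H_1(N_\infty;\D)=b_1^{(2)}(U)=x_N(\phi)$.
\end{thm}

If $N=X_J$ with $J$ non-trivial, this dimension is $2g(J)-1$. Also $\dim_\Q H_1(N_\infty;\Q)=\deg\Delta_J$ and $H_2(N_\infty;\Z)=0$.

Suppose that $Y$ maps to $N_\infty$, and let $C_*$ be the chain complex of the induced $U$-cover of $Y$. The cohomology $H^*(Y;E)$ is computed by $\Hom_{\Z[U]}(C_*,E)$, and it is the dual of $H_*(Y;E)$. The form $(x,y)\mapsto x^*y$ on $E$ is $U$-invariant. It therefore defines a natural cup product
\[
H^1(Y,A;E)\times H^1(Y;E)\to H^2(Y,A;E_0),
\]
where $E_0$ is the additive group of $E$ with the trivial action. For a compact oriented surface $S$ mapping to $N_\infty$, Poincar\'e duality says that evaluation on the fundamental class gives a perfect sesquilinear pairing
\begin{equation}\label{eq:pairing}
H^1(S,\partial S;E)\times H^1(S;E)\to E.
\end{equation}
Suppose that $S$ is connected and that $\pi_1(S)$ has non-trivial image in $U$. Since $u-1$ is invertible in $\D$ for $u\neq1$, the groups $H_0(S;\D)$ and $H^0(S;\D)$ vanish. Then $H_2(S;\D)$ vanishes too, and so
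\begin{equation}\label{eq:euler}
\dim_\D H_1(S;\D)=-\chi(S).
\end{equation}

\subsection{Knot exteriors}

We use Gabai's theorem that the Thurston norm can be computed with singular surfaces \cite[Corollary 6.18]{Gabai}. It implies that a map $f\colon(M,\partial M)\to(N,\partial N)$ between oriented admissible manifolds satisfies
\begin{equation}\label{eq:gabai}
x_M(f^*\phi)\geq|\deg f|\,x_N(\phi).
\end{equation}

An essential torus $T\subset X_J$ gives a splitting $X_J=Y\cup_TX_C$. Here $C$ is a non-trivial companion knot and $Y$ contains $\partial X_J$. The \emph{winding number} of $T$ is the integer $w\geq0$ with $\phi(\pi_1(X_C))=w\Z$.

\begin{lem}\label{lem:satellite}
Suppose that $w\neq0$. Then $g(J)>g(C)$. If $\deg\Delta_J=2g(J)$, then $\deg\Delta_C=2g(C)$.
\end{lem}

\begin{proof}
By Schubert \cite{Schubert}, $g(J)=w\,g(C)+g'$, where $g'$ is the least genus of a connected oriented surface in $Y$ joining a longitude of $J$ to $w$ longitudes of $C$. If $g(J)=g(C)$, then $w=1$ and $g'=0$. The surface is then an annulus, so $J$ is a core of the solid torus bounded by $T$. This is impossible because $T$ is essential.

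Let $L\subset S^3$ be the pattern knot. Then $g(L)\leq g'$, and $\Delta_J(t)=\Delta_L(t)\Delta_C(t^w)$ by Seifert \cite{Seifert}. Hence
\[
\deg\Delta_J\leq 2g'+w\deg\Delta_C\leq 2g'+2w\,g(C)=2g(J),
\]
and equality forces $\deg\Delta_C=2g(C)$.
\end{proof}

We also need two facts about the JSJ decomposition \cite{JS}. First, every subgroup of $G_J$ isomorphic to $\Z^2$ is conjugate into the fundamental group of $\partial X_J$, of a JSJ torus, or of a Seifert piece. Second, if the piece containing $\partial X_J$ is Seifert fibered, then $J$ is a torus, cable or composite knot, and the other boundary tori of that piece have non-zero winding number.

Finally, simplicial volume is additive over the JSJ pieces and vanishes on Seifert pieces \cite{Gromov,Soma}.

\section{The defect of the Alexander polynomial}\label{sec:defect}

In this section we prove Theorem~\ref{thm:degree}. We then compare the result with the homology of a Seifert surface.

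\subsection{Specialization lowers the degree}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Multiplying by a power of $t$ changes neither degree. So we may assume that
\[
P=P_0+P_1t+\dots+P_st^s,
\]
where the $P_i$ are matrices over $\Q[U]$. For $E\in\{\Q,\D\}$, let $\ell_E^+$ be the $E$-dimension of the cokernel of $P$ over the skew power series ring $E[[t]]$. Let $\ell_E^-$ be the $E$-dimension of the cokernel of $Pt^{-s}$ over $E[[t^{-1}]]$.

\begin{claim}\label{claim:formula}
If one of $\deg_EP$, $\ell_E^+$, $\ell_E^-$ is finite, then all three are, and
\[
\deg_EP=ns-\ell_E^+-\ell_E^-.
\]
\end{claim}

\begin{proof}
The rings $\Lambda_E$, $E[[t]]$ and $E[[t^{-1}]]$ are Euclidean. Over each of them, a square matrix can be made triangular by swapping rows and adding a multiple of one row to another. These operations preserve the cokernel and, up to sign, the Dieudonn\'e determinant $\Det$. The cokernel of a triangular matrix is finite-dimensional exactly when no diagonal entry is zero. So each of the three numbers is finite exactly when $P$ is invertible over the Ore localization of $\Lambda_E$.

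Assume that this is so. The lowest exponent of a series defines a homomorphism $\low\colon E((t))^\times\to\Z$, and the highest exponent defines a homomorphism $\high\colon E((t^{-1}))^\times\to\Z$. Both can be evaluated on Dieudonn\'e determinants. The quotient of $\Lambda_E$, $E[[t]]$ or $E[[t^{-1}]]$ by the left ideal generated by a non-zero element $p$ has dimension $\high p-\low p$, $\low p$ or $-\high p$, respectively. Summing over the diagonal entries gives
\[
\deg_EP=\high\Det P-\low\Det P,\qquad \ell_E^+=\low\Det P,\qquad \ell_E^-=ns-\high\Det P.
\]
The formula follows.
\renewcommand\qedsymbol{$\diamond$}
\end{proof}

For $k\geq1$, consider right multiplication by $P$ on $(E[[t]]/(t^k))^n$. We have
\[
t^iP=\sum_j(t^iP_jt^{-i})\,t^{i+j}.
\]
So in the monomial basis this map is given by an $nk\times nk$ matrix $B_k$ over $\Q[U]$, which is the same for both choices of $E$. From the structure of finitely generated $E[[t]]$-modules we get
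\[
\ell_E^+=\sup_k\,(nk-\rk_EB_k).
\]
The group $U$ is a locally indicable $3$-manifold group, so $\rk_\D B_k\geq\rk_\Q B_k$ by Theorem~\ref{thm:SP}. Hence $\ell_\D^+\leq\ell_\Q^+$. The same argument gives $\ell_\D^-\leq\ell_\Q^-$. The theorem now follows from Claim~\ref{claim:formula}.
\end{proof}

\subsection{Dual surfaces}\label{sec:surfaces}

Let $f\colon M\to N$ be a $\pi_1$-surjective map between admissible $3$-manifolds, and keep the notation of Section~\ref{sec:homology}. Let $\Sigma\subset M$ be a properly embedded oriented surface dual to $f^*\phi$. It is the preimage of a regular value of a map $M\to S^1$ representing $f^*\phi$. Lifting this map to $M_\infty\to\R$, we identify $\Sigma$ with a level set. It cuts $M_\infty$ into two halves $M_\infty^+$ and $M_\infty^-$.

The first step in the next proof is the acyclicity argument of \cite{SP}. The second step is standard for coefficients in a field; compare \cite[Section 3]{AD}.

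\begin{prop}\label{prop:onto}
Assume that $H_1(M_\infty;\Q)$ is finite-dimensional. Then for $E\in\{\Q,\D\}$ both maps
\[
H_1(\Sigma;E)\to H_1(M_\infty;E)\to H_1(N_\infty;E)
\]
are surjective.
\end{prop}

\begin{proof}
By assumption $H_1(M;\Q(t))=0$. By Theorem~\ref{thm:SP}, each boundary map of $M$ has rank over $\D_G$ at least its rank over $\Q(t)$. Hence $H_1(M;\D_G)=0$. Since $\D_G$ is the Ore localization of $\Lambda_\D$, the finitely generated module $H_1(M;\Lambda_\D)$ is torsion. So $H_1(M_\infty;E)$ is finite-dimensional for both choices of $E$.

It follows that this homology is carried by a compact subset of $M_\infty$. Deck transformations act on it by semilinear bijections, so every translate of that subset carries it too. Some translate lies in $M_\infty^+$ and some translate lies in $M_\infty^-$. Thus each class in $H_1(M_\infty;E)$ comes from both halves. By the Mayer--Vietoris sequence it comes from $\Sigma$.

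The second map is surjective because $\pi_1(M_\infty)\to U$ is surjective.
\end{proof}

From now on, given an epimorphism $\pi\colon G_K\to G_J$, we put $M=X_K$ and $N=X_J$. We let $f\colon M\to N$ be a map inducing $\pi$, and $\Sigma$ a minimal genus Seifert surface of $K$. Theorems~\ref{thm:genus} and~\ref{thm:volume} are clear when $J$ is trivial, so \emph{we assume that $J$ is non-trivial}.

Then $H_1(N_\infty;\D)\neq0$ by Theorem~\ref{thm:FL}. By Proposition~\ref{prop:onto}, the map $\Sigma\to N_\infty$ is not null-homotopic. As $N_\infty$ is aspherical, $\pi_1(\Sigma)$ has non-trivial image in $U$. So \eqref{eq:euler} gives
\begin{equation}\label{eq:seifert}
\dim_\D H_1(\Sigma;\D)=2g(K)-1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:genus}(i)]
Replace $M$ and $N$ by homotopy equivalent finite $2$-complexes, and $f$ by a cellular map. Both complexes have Euler characteristic zero. Let $C_*$ be the mapping cone of
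\[
C_*(M;\Z[G])\to C_*(N;\Z[G]).
\]
It is a complex of finitely generated free $\Z[G]$-modules in degrees $0$ to $3$. Since $\pi$ is surjective and $H_1(N;\Z[G])=0$, we have $H_0(C_*)=H_1(C_*)=0$.

Hence the module $Z_2$ of $2$-cycles is a stably free direct summand of $C_2$, and $C_*$ is chain homotopy equivalent to $C_3\to Z_2$. After adding the identity map of a free module, we see that $C_*$ is equivalent to a map between free modules in degrees $3$ and $2$. Their ranks agree because the Euler characteristic is zero. Let $P$ be the resulting $n\times n$ matrix.

Let $E\in\{\Q,\D\}$. The modules $H_0(N;\Lambda_E)$ and $H_1(N;\Lambda_E)$ are finite-dimensional over $E$, hence torsion. As $\chi(N)=0$, the module $H_2(N;\Lambda_E)$ is torsion as well. It is a submodule of a free module, so it vanishes. The long exact sequence of the cone therefore gives
\[
0\to\Lambda_E^n/\Lambda_E^nP\to H_1(M_\infty;E)\to H_1(N_\infty;E)\to0.
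\]
For $E=\Q$ this says that $\deg_\Q P=\deg\Delta_K-\deg\Delta_J$. For $E=\D$ we combine it with Theorem~\ref{thm:FL}, Proposition~\ref{prop:onto} and \eqref{eq:seifert}, and obtain $\deg_\D P\leq 2g(K)-2g(J)$. By Theorem~\ref{thm:degree},
\[
\deg\Delta_K-\deg\Delta_J\leq 2g(K)-2g(J).\qedhere
\]
\end{proof}

\section{Maps of degree zero}\label{sec:double}

In this section we prove Theorem~\ref{thm:genus}(ii) and Theorem~\ref{thm:closed}. We state the duality argument in a relative form, which we shall need for satellite targets. For a submanifold $A\subset N$, possibly empty, and $E\in\{\Q,\D\}$, put
\[
R_E(A):=\ker\big(H^1(N_\infty;E)\to H^1(A_\infty;E)\big).
\]

\begin{prop}\label{prop:duality}
Let $S$ be a compact oriented surface and $h\colon(S,\partial S)\to(N_\infty,A_\infty)$ a map. Assume that $h_*\colon H_1(S;E)\to H_1(N_\infty;E)$ is surjective and that $h_*[S]=0$ in $H_2(N_\infty,A_\infty;\Z)$. Then $h^*H^1(N_\infty,A_\infty;E)$ and $h^*H^1(N_\infty;E)$ are orthogonal under \eqref{eq:pairing}, and
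\[
\dim_EH_1(S;E)\geq\dim_EH_1(N_\infty;E)+\dim_ER_E(A).
\]
\end{prop}

\begin{proof}
For $a\in H^1(N_\infty,A_\infty;E)$ and $b\in H^1(N_\infty;E)$ we have
\[
(h^*a\cup h^*b)[S]=(a\cup b)(h_*[S])=0.
\]
This proves orthogonality. As the pairing is perfect, the dimensions of the two subspaces add up to at most $\dim_EH_1(S;E)$.

By the surjectivity assumption, $h^*$ is injective on $H^1(N_\infty;E)$. So the second subspace has dimension $\dim_EH_1(N_\infty;E)$. The image of the first subspace in $H^1(S;E)$ is $h^*R_E(A)$. So the first subspace has dimension at least $\dim_ER_E(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}(ii)]
Let $S$ be the closed surface obtained by capping off $\Sigma$ with a disc. Since $\pi$ kills the longitude, the map $\Sigma\to N_\infty$ extends to $h\colon S\to N_\infty$. By Proposition~\ref{prop:onto}, $h$ is surjective on $H_1(-;\D)$. Also $h_*[S]=0$, because $H_2(N_\infty;\Z)=0$. Apply Proposition~\ref{prop:duality} with $A=\emptyset$. By \eqref{eq:euler} and Theorem~\ref{thm:FL} we get
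\[
2g(K)-2\geq2\,(2g(J)-1),
\]
which is the required inequality.
\end{proof}

In other situations we check the hypothesis $h_*[S]=0$ as follows. The sequence
\[
0\to C_*(N_\infty,A_\infty)\xrightarrow{\ t-1\ }C_*(N_\infty,A_\infty)\to C_*(N,A)\to0
\]
gives a natural connecting map $H_3(N,A)\to H_2(N_\infty,A_\infty)$. The corresponding map for $(M,\partial M)$ sends $[M]$ to $\pm[\Sigma]$. In particular, $[\Sigma]$ is invariant under deck transformations. Moreover, if $f(\partial M)\subset A$, then
\begin{equation}\label{eq:wang}
f_*[M]=0\text{ in }H_3(N,A)\quad\Longrightarrow\quad f_*[\Sigma]=0\text{ in }H_2(N_\infty,A_\infty).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
If $|\deg f|\geq2$, we use \eqref{eq:gabai}. Suppose that $\deg f=0$. Let $\Sigma$ be a norm-minimizing surface dual to $f^*\phi$, and let $S$ be the union of those components whose fundamental groups have non-trivial image in $U$.

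The other components are null-homotopic in $N_\infty$. They contribute nothing to $H_1(N_\infty;\D)$ or to $H_2(N_\infty;\Z)$. So by Proposition~\ref{prop:onto} and \eqref{eq:wang}, the map $S\to N_\infty$ satisfies the hypotheses of Proposition~\ref{prop:duality} with $A=\emptyset$. Using \eqref{eq:euler} on each component, we conclude that
\[
x_M(f^*\phi)\geq-\chi(S)=\dim_\D H_1(S;\D)\geq2x_N(\phi).\qedhere
\]
\end{proof}

\section{Inequality of the simplicial volume}\label{sec:volume}

We return to knots, with the notation of Section~\ref{sec:surfaces}. We first single out the epimorphisms that have degree zero over some part of the target, and show that the others do not increase volume. We then show that the hypotheses of Theorem~\ref{thm:volume} exclude the former.

\begin{defn}\label{def:degenerate}
The epimorphism $\pi\colon G_K\to G_J$ is \emph{degenerate} if one of the following holds, possibly after a homotopy of $f$.
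\begin{enumerate}[label=(\alph*)]
\item $\pi$ kills the longitude.
\item There is a splitting $N=Y\cup_TX_C$ along an essential torus such that $f(\partial M)\subset X_C$.
\item There is a splitting $N=Y\cup_TX_C$ along an essential torus of non-zero winding number such that $f(\partial M)\subset Y$ and $f_*[M]=0$ in $H_3(N,Y)\cong\Z$.
\end{enumerate}
\end{defn}

In case (b) the winding number is $1$, because $\phi\circ\pi$ sends a meridian of $K$ to $\pm1$.

\begin{prop}\label{prop:nondegenerate}
If $\pi$ is not degenerate, then $\|K\|\geq\|J\|$. If in addition $J$ is not a torus, cable or composite knot, then $\pi$ is induced by a map $(M,\partial M)\to(N,\partial N)$ of non-zero degree.
\end{prop}

\begin{proof}
Let $\mu$ and $\lambda$ be the meridian and longitude of $K$. We have $\phi(\pi(\mu))=\pm1$ and $\phi(\pi(\lambda))=0$. Since (a) fails and $G_J$ is torsion-free, $\pi(\lambda)$ has infinite order. So $\pi$ is injective on $\pi_1(\partial M)\cong\Z^2$.

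Every JSJ torus, and every JSJ piece disjoint from $\partial N$, lies in the exterior of a companion. Since (b) fails, we can homotope $f$ so that $f(\partial M)$ lies either in $\partial N$ or in a Seifert piece $Z$ containing $\partial N$.

In the first case $f$ is $\pi_1$-injective between the boundary tori, so it has non-zero degree. This gives $\|K\|\geq\|J\|$. The second case occurs only for torus, cable and composite knots, and it remains to prove the inequality there.

Write $N=Z\cup X_1\cup\dots\cup X_r$, where the $X_i$ are the companion exteriors adjacent to $Z$. Let $d_i$ be the coordinates of $f_*[M]$ in
\[
H_3(N,Z)\cong\bigoplus_iH_3(X_i,\partial X_i).
\]
Each $\partial X_i$ has non-zero winding number and (c) fails, so every $d_i$ is non-zero. As $\|J\|=\sum_i\|X_i\|$, it suffices to prove that
\begin{equation}\label{eq:local}
\sum_i|d_i|\,\|X_i\|\leq\|K\|.
\end{equation}

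We use two results of Gromov in the form given in \cite{BBFIPP}. First, for a finite graph of groups with amenable edge groups, any family of bounded cohomology classes of degree $3$ on the vertex groups extends to the whole group without increasing the largest norm. Second, a compact oriented manifold with toroidal boundary has real fundamental cycles whose $\ell^1$-norm is arbitrarily close to the simplicial volume and whose boundary has arbitrarily small norm.

By the Hahn--Banach theorem there is a cocycle $\beta_i$ on $(X_i,\partial X_i)$ of norm at most $1$ whose value on the fundamental class is $\sgn(d_i)\|X_i\|$. Fix $\varepsilon>0$. By the first result there are a cocycle $\beta$ on $N$ of norm at most $1+\varepsilon$ and bounded cochains $\gamma$, $\gamma_i$ with
\[
\beta|_Z=\delta\gamma,\qquad\beta|_{X_i}=\beta_i+\delta\gamma_i.
\]
Let $z$ and $z_i$ be relative fundamental cycles of $M$ and $X_i$. Then $f_\#z-\sum_id_iz_i$ differs by a boundary from a chain in $Z$. Hence
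\[
\beta(f_\#z)=\sum_i|d_i|\,\|X_i\|+\sum_id_i\,\gamma_i(\partial z_i)+\gamma\Big(f_\#\partial z-\sum_id_i\,\partial z_i\Big).
\]
The left side is at most $(1+\varepsilon)\|z\|_1$. By the second result we can choose the cycles so that $\|z\|_1$ tends to $\|K\|$ and the last two terms tend to zero. Letting $\varepsilon\to0$ proves \eqref{eq:local}.
\end{proof}

\begin{prop}\label{prop:degenerate}
Suppose that $\pi$ is degenerate. Then $g(K)>g(J)$. If moreover $\deg\Delta_K=2g(K)$, then $\Delta_K$ is not square-free.
\end{prop}

\begin{proof}
We choose a surface $S$ and a submanifold $A$ for each case of Definition~\ref{def:degenerate}.
\begin{enumerate}[label=(\alph*)]
\item Let $S$ be $\Sigma$ capped off with a disc, and let $A=\emptyset$.
\item Let $S=\Sigma$ and $A=X_C$. Here $H_3(N,A)\cong H_3(Y,T)=0$, because $Y$ has a second boundary component.
\item Let $S=\Sigma$ and $A=Y$.
\end{enumerate}
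In each case $f$ gives a map $h$ satisfying the hypotheses of Proposition~\ref{prop:duality} for both $E=\Q$ and $E=\D$. Indeed, surjectivity follows from Proposition~\ref{prop:onto}. The class $h_*[S]$ vanishes in case (a) because $H_2(N_\infty;\Z)=0$, and in the other cases by \eqref{eq:wang}.

\begin{claim}\label{claim:radical}
We have $R_\D(A)\neq0$. If $\deg\Delta_J=2g(J)$, then also $R_\Q(A)\neq0$.
\end{claim}

\begin{proof}
For a non-trivial knot $L$, put $b_\D(L)=2g(L)-1$ and $b_\Q(L)=\deg\Delta_L$. Then $H^1(N_\infty;E)$ has dimension $b_E(J)$. In case (a), $R_E(A)$ is this whole space, and the claim is clear.

In cases (b) and (c), the space $(X_C)_\infty$ consists of $w$ copies of the infinite cyclic cover of $X_C$, each of them $\pi_1$-injective in $N_\infty$. Hence $H^1((X_C)_\infty;E)$ has dimension $w\,b_E(C)$; for $E=\D$ this is Theorem~\ref{thm:FL} applied to $X_C$. In case (b) we have $w=1$, so
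\[
\dim_ER_E(A)\geq b_E(J)-b_E(C).
\]
In case (c), consider the composite
\[
H^1((X_C)_\infty,T_\infty;E)\cong H^1(N_\infty,Y_\infty;E)\to H^1(N_\infty;E)\to H^1((X_C)_\infty;E).
\]
Each component of $(X_C)_\infty$ is bounded by a single annulus, whose core is a longitude of $C$. This core is non-trivial in $U$, so the annulus is $\D$-acyclic. It is also null-homologous in its component. So the composite is an isomorphism for both choices of $E$. It factors through $R_E(A)$, and therefore
\[
\dim_ER_E(A)\geq w\,b_E(C).
\]
By Lemma~\ref{lem:satellite}, both lower bounds are positive for $E=\D$, and also for $E=\Q$ when $\deg\Delta_J=2g(J)$.
\renewcommand\qedsymbol{$\diamond$}
\end{proof}

Proposition~\ref{prop:duality} with $E=\D$ now gives
\[
2g(K)-1\geq-\chi(S)>2g(J)-1,
\]
which is the first assertion.

Assume that $\deg\Delta_K=2g(K)$. By Corollary~\ref{cor:full} we have $\deg\Delta_J=2g(J)$, so $R_\Q(A)\neq0$ by Claim~\ref{claim:radical}. Put
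\[
H=H^1(M_\infty;\Q)\cong H^1(M_\infty,\partial M_\infty;\Q).
\]
The restriction $H\to H^1(\Sigma;\Q)\cong H^1(S;\Q)$ is injective by Proposition~\ref{prop:onto}. Both sides have dimension $2g(K)$, so it is an isomorphism. Thus $(a,b)\mapsto(a\cup b)[\Sigma]$ is a non-singular form on $H$. It is $t$-invariant because $[\Sigma]$ is.

The map $f^*$ embeds $H^1(N_\infty;\Q)$ in $H$. Let $V$ be its image, and let $R\subset V$ be the image of $R_\Q(A)$. Both subspaces are $t$-invariant, and $V\subset R^\perp$ by Proposition~\ref{prop:duality}. Up to units, the characteristic polynomials of $t$ on $H$ and on $V$ are $\Delta_K$ and $\Delta_J$. Let $r(t)$ be the characteristic polynomial on $R$, which has positive degree.

The form identifies $H/R^\perp$ with the dual of $R$, so the characteristic polynomial on $H/R^\perp$ is $r(t^{-1})$ up to a unit. Hence $\Delta_J(t)\,r(t^{-1})$ divides $\Delta_K(t)$. On the other hand, $r(t)$ divides the symmetric polynomial $\Delta_J$, and so does $r(t^{-1})$. Therefore $r(t^{-1})^2$ divides $\Delta_K$.
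\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
By Proposition~\ref{prop:nondegenerate}, it is enough to show that $\pi$ is not degenerate. In cases (i) and (ii) this is Proposition~\ref{prop:degenerate}. In case (iii), $N$ contains no essential torus. So a degenerate epimorphism would kill the longitude, which is excluded by Theorem~\ref{thm:genus}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
In both parts $\pi$ is not degenerate, as we have just seen, and $g(K)<2g(J)$. If $J$ is not a torus, cable or composite knot, then by Proposition~\ref{prop:nondegenerate}, $\pi$ is induced by a map of pairs of some degree $d\neq0$. If $|d|\geq2$, then \eqref{eq:gabai} gives $2g(K)-1\geq4g(J)-2$, and so $g(K)\geq2g(J)$. Hence $d=\pm1$. This proves (i) and the last assertion of (ii).

Now suppose that $g(K)=g(J)$. Theorem~\ref{thm:genus}(i) gives $\deg\Delta_K\leq\deg\Delta_J$. Since $\Delta_J$ divides $\Delta_K$ in $\Z[t^{\pm1}]$ and $\Delta_K(1)=\pm1$, the two polynomials agree up to a unit.

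By Theorem~\ref{thm:FL} and \eqref{eq:seifert}, the surjection $H_1(\Sigma;\D)\to H_1(N_\infty;\D)$ is an isomorphism. As $\Sigma$ is homotopy equivalent to a graph, $H_1(\Sigma;\Z[U])$ embeds in $H_1(\Sigma;\D)$, and hence in $H_1(N_\infty;\D)$. This embedding factors through $H_1(N_\infty;\Z[U])=0$. So $H_1(\Sigma;\Z[U])=0$, which means that the kernel of $\pi_1(\Sigma)\to U$ has trivial abelianization. The kernel is free, so it is trivial.
\end{proof}

\begin{rem}
Corollary~\ref{cor:rigid}(i) needs some hypothesis on $J$. Take non-trivial knots $J_1$ and $J_2$, and put $J=J_1\#J_2$ and $K=J_1\#J_2\#(-J_2)$. Then $g(K)<2g(J)$. Folding the last two summands gives an epimorphism that sends the longitude of $K$ to the longitude of $J_1$, which is not peripheral in $G_J$.
\end{rem}

By Proposition~\ref{prop:nondegenerate}, what remains of Problem~\ref{prob:main}(B) concerns degenerate epimorphisms only. In view of Theorem~\ref{thm:genus}(ii), one may hope for a stronger inequality when the longitude dies.

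\begin{q}
If an epimorphism $G_K\to G_J$ kills the longitude, is $\|K\|\geq2\|J\|$?
\end{q}

\end{document}
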